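\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage{proof}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{notation}{Notation}

\newcommand{\lin}{\multimap}
\newcommand{\der}{\vdash}
\newcommand{\dera}{\vdash_{\mathrm{aff}}}
\newcommand{\dem}{\triangleright}
\newcommand{\RIT}{\texttt{RIT}}
\newcommand{\STR}{\texttt{STR}}
\newcommand{\STA}{\texttt{STA}}
\newcommand{\DLAL}{\texttt{DLAL}}
\newcommand{\FPTIME}{\texttt{FPTIME}}
\newcommand{\BFF}{\texttt{BFF}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Lt}{\mathbf{L}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\sco}[1]{\ulcorner #1 \urcorner}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lmin}{\mathrm{lmin}}
\newcommand{\tm}[1]{\mathtt{#1}}
\newcommand{\redbeta}{\longrightarrow_{\beta}}

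\begin{document}
\title{A type assignment for $\lambda$-calculus complete both for strong
normalization and for feasibility at all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Type assignment systems inspired by light logics certify that pure
$\lambda$-terms compute polynomial time functions. One of them, the system
\STR\ of De Benedetti and Ronchi Della Rocca, also types exactly the strongly
normalizing terms, by means of a non-associative intersection.\\
We extend this double characterization from functions to functionals of every
finite type. We define a system \RIT, with ordinary intersection, which enjoys
subject reduction and types exactly the strongly normalizing terms. At every
finite type over a single type of Church words, its closed terms represent
exactly the basic feasible functionals of Cook and Urquhart; \FPTIME\ is the
case of level one. At levels one and two, moreover, all reduction sequences are
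bounded by a polynomial and by a second-order polynomial, respectively.
\end{abstract}

\maketitle

\section{Introduction}

Implicit Computational Complexity looks for programming languages whose
structure guarantees a bound on resources. One line of research keeps the
language as small as possible:
\begin{itemize}
\item programs are pure $\lambda$-terms, and data are Church words;
\item a type derivation is the only certificate of termination and of cost.
\end{itemize}
The systems \DLAL\ \cite{BT} and \STA\ \cite{GR} characterize \FPTIME\ in this
way, but they reject some strongly normalizing terms. De Benedetti and Ronchi
Della Rocca \cite{DR} removed this limitation. Their system \STR\ types exactly
the strongly normalizing terms, its programs represent exactly \FPTIME, and
every reduction of a program applied to data has polynomial length. They obtain
the bound by giving up the associativity of intersection, and they let the type
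of words change between input and output.

These results concern first-order functions, whereas $\lambda$-terms also take
functions and functionals as arguments. The standard counterpart of \FPTIME\ at
higher types is the class \BFF\ of basic feasible functionals \cite{CU}. It has
implicit characterizations in languages with primitive data, notably those of
Leivant \cite{L02,L03}. The light logic approach, however, has been confined to
first-order classes, as observed in \cite{HKMP}.

We define a type assignment \RIT\ (for \emph{regions and intersection types})
for the pure $\lambda$-calculus, with a single type $\W$ of Church words, and we
prove the following.
\begin{itemize}
\item \RIT\ enjoys subject reduction and types exactly the strongly normalizing
terms (Theorems~\ref{th:sr} and~\ref{th:sn}).
\item For \emph{every} type $\tau$ built from $\W$ and $\to$, the closed terms of
type $\tau$ represent exactly the basic feasible functionals of type $\tau$
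(Theorem~\ref{th:main}).
\item At level one all reduction sequences are polynomially bounded. At level
two, with arbitrary oracles, they are bounded by a second-order polynomial
(Theorem~\ref{th:bound}).
\end{itemize}
At level one these are the properties of \STR\ listed above. They now hold with
an associative, commutative and idempotent intersection, and with the same type
for inputs and outputs.

The starting point is the system of Brunel and Terui \cite{BrT}, where
quantifiers range over linear types only. There a loop may update a linear
state, but it cannot pass that state to an unknown function of type $\W\to\W$,
which might duplicate it. We add \emph{boxes}, in which a term is assembled
linearly and which can then be \emph{opened}, making their content duplicable.
A box has at most one free variable, and this gives the bound on all reductions.
Each box also belongs to a \emph{region}, and the body of a loop can open only
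boxes of its own region. This gives soundness at all finite types.

Section~\ref{sec:sys} presents the system and its subject reduction, and
Section~\ref{sec:sn} deals with strong normalization. Section~\ref{sec:bff}
contains the polynomial bounds and the characterization of \BFF. We compare the
system with \STR\ in Section~\ref{sec:comp}, and we discuss earlier work and the
origin of the techniques in Section~\ref{sec:concl}.

\section{The \RIT\ type assignment system}\label{sec:sys}

\begin{definition}\
\begin{enumerate}[(1)]
\item \emph{Terms} are given by $M::=x\mid\lambda x.M\mid MM$, modulo
$\alpha$-equivalence. The \emph{size} $|M|$ counts variable occurrences,
abstractions and applications.
\item Let $a$ range over type variables, and $\rho,\pi$ over an infinite set of
names called \emph{regions}. Types are given by
\[
\begin{array}{rcll}
S,T&::=&a\mid\Lt\mid U\lin T\mid\forall a.S&\mbox{(small types)}\\
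U&::=&S\mid\Box_\rho S&\mbox{(linear assumptions)}\\
A,B&::=&S\mid\sigma\to A\mid\forall a.A&\mbox{(types)}
\end{array}
\]
where $\sigma$ is a finite non-empty \emph{set} of types, read as their
intersection. We write $A\to B$ for $\{A\}\to B$. The constant $\Lt$, the type
of Scott words, is identified with the infinite tree that solves
\[\Lt=\forall a.(\Lt\lin a)\lin(\Lt\lin a)\lin a\lin a.\]
\item A \emph{judgment} has the form $\Gamma;\Delta\der_\rho M:A$. The entries
of $\Gamma$ have the form $x:\sigma$ or $x:{!S}$, and in the second case $x$ is
called \emph{opened}. The entries of $\Delta$ have the form $x:U$. No variable
is declared twice. The rules are in Table~\ref{tab:rules}.
\end{enumerate}
\end{definition}

\begin{table}
\begin{center}
\fbox{\begin{minipage}{11.6cm}\small
\[
\infer[(Ax)]{\Gamma;\Delta,x:S\der_\rho x:S}{}
\qquad
\infer[(Ax!)]{\Gamma,x:{!S};\Delta\der_\rho x:S}{}
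\]
\[
\infer[(Ax\cap)]{\Gamma,x:\sigma;\Delta\der_\rho x:A}{A\in\sigma}
\qquad
\infer[(open)]{\Gamma;\Delta,x:\Box_\rho S\der_\rho M:A}
{\Gamma,x:{!S};\Delta\der_\rho M:A}
\]
\[
\infer[(\lin I)]{\Gamma;\Delta\der_\rho\lambda x.M:U\lin T}
{\Gamma;\Delta,x:U\der_\rho M:T}
\qquad
\infer[(\to I)]{\Gamma;\Delta\der_\rho\lambda x.M:\sigma\to A}
{\Gamma,x:\sigma;\Delta\der_\rho M:A}
\]
\[
\infer[(\lin E)]{\Gamma;\Delta,\Delta'\der_\rho MN:T}
{\Gamma;\Delta\der_\rho M:S\lin T&\Gamma;\Delta'\der_\rho N:S}
\]
\[
\infer[(\Box E)]{\Gamma;\Delta,\Box_\pi\Theta\der_\rho MN:T}
{\Gamma;\Delta\der_\rho M:\Box_\pi S\lin T&\Theta\dera N:S}
\]
\[
\infer[(\to E)]{\Gamma;\Delta\der_\rho MN:B}
{\Gamma;\Delta\der_\rho M:\{A_1,\dots,A_n\}\to B&
(\Gamma;\emptyset\der_\pi N:A_i)_{1\le i\le n}}
\]
\[
\infer[(\forall I)]{\Gamma;\Delta\der_\rho M:\forall a.A}
{\Gamma;\Delta\der_\rho M:A}
\qquad
\infer[(\forall E)]{\Gamma;\Delta\der_\rho M:A[S/a]}
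{\Gamma;\Delta\der_\rho M:\forall a.A}
\]
In $(\Box E)$, $\Theta$ has at most one entry. In $(\to E)$, $\pi$ does not
occur in $\Gamma,A_1,\dots,A_n$, and the $A_i$ need not be distinct. In
$(\forall I)$, $a$ is not free in $\Gamma,\Delta$.
\end{minipage}}
\caption{The \RIT\ type assignment system.\label{tab:rules}}
\end{center}
\end{table}

\begin{notation}
We write $\Pi\dem J$ when $\Pi$ is a derivation of $J$. A derivation is
\emph{affine} if it uses only $(Ax)$, $(\lin I)$, $(\lin E)$ and the quantifier
rules, and in each of its judgments $\Gamma$ is empty and $\Delta$ assigns only
small types. Its conclusion is written $\Delta\dera N:S$. The letter $\Theta$
denotes a context which is empty or of the form $z:T$. Accordingly,
$\Box_\pi\Theta$ and $!\Theta$ are empty, or are $z:\Box_\pi T$ and $z:{!T}$.
The argument $N$ of rule $(\Box E)$ is a \emph{box} of region $\pi$.

The variable $a$ of $(\forall I)$ is regarded as bound in the derivation of the
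premise, and the region $\pi$ of $(\to E)$ as bound in the derivations for $N$.
Both are renamed when necessary. We omit empty contexts, and we omit $\rho$ when
it occurs nowhere else in the judgment.
\end{notation}

A box of any region can be built anywhere, but only boxes of the current region
$\rho$ can be opened, and every duplicable argument has a new current region.
The following facts are immediate by induction on derivations.

\begin{property}\label{prop:basic}
The free variables of the subject are declared in the contexts, and a variable
with a small type in $\Delta$ occurs at most once. A derivation remains valid,
with the same rules, if we add entries to its contexts, substitute small types
for type variables, or substitute regions for regions.
\end{property}

Call a derivation \emph{tidy} if no $(\forall I)$ is immediately followed by a
$(\forall E)$, and every $(open)$ either immediately precedes the $(\lin I)$
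binding its variable or belongs to a final sequence of $(open)$ rules.

\begin{lemma}\label{lem:tidy}
Every derivation can be made tidy. In a tidy derivation, the left premise of
$(\lin E)$, $(\Box E)$ or $(\to E)$ is the conclusion of $(\lin I)$ or $(\to I)$
if its subject is an abstraction. Otherwise it comes from an axiom or an
application rule through $(\forall E)$ rules only.
\end{lemma}
\begin{proof}
An $(open)$ on $x$ can be moved below any rule that does not bind $x$, by adding
$x:{!S}$ to the other premises, if they are not boxes. It never has to leave an
argument of $(\to E)$, whose linear context is empty. Once all these rules are
in place, replace each $(\forall I)$ followed by $(\forall E)$ with a type
substitution in the derivation above it. Each replacement shortens the
derivation.

For the second claim, the premise has an arrow type, so it is not the conclusion
of $(\forall I)$. By tidiness, the quantifier rules leading to it are all
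$(\forall E)$, and this rule cannot directly follow the introduction of an arrow.
\end{proof}

\begin{lemma}[Substitution]\label{lem:sub}
In each of the following cases there is a derivation $\Pi'$ of $M[N/x]:A$, in
region $\rho$, with the indicated contexts.
\begin{enumerate}[(i)]
\item $\Pi\dem\Gamma;\Delta,x:S\der_\rho M:A$ and
$\Sigma\dem\Gamma;\Delta'\der_\rho N:S$. The contexts are
$\Gamma;\Delta,\Delta'$. If $\Pi$ and $\Sigma$ are affine, so is $\Pi'$.
\item $\Pi\dem\Gamma,x:\{A_1,\dots,A_n\};\Delta\der_\rho M:A$ and
$\Sigma_i\dem\Gamma;\emptyset\der_\pi N:A_i$, where $\pi$ does not occur in
$\Gamma,A_1,\dots,A_n$. The contexts are $\Gamma;\Delta$.
\item $\Pi\dem\Gamma;\Delta,x:\Box_\pi S\der_\rho M:A$, where $x$ is not opened
in $\Pi$, and $\Sigma\dem\Theta\dera N:S$. The contexts are
$\Gamma;\Delta,\Box_\pi\Theta$.
\item $\Pi\dem\Gamma,x:{!S};\Delta\der_\rho M:A$ and
$\Sigma\dem\Theta\dera N:S$. The contexts are $\Gamma,{!\Theta};\Delta$.
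\end{enumerate}
\end{lemma}
\begin{proof}
We adjust contexts by Property~\ref{prop:basic}, and we preserve the side
conditions by renaming the bound type variables and regions of $\Pi$.

(i) Going upwards, the entry of $x$ follows a single path. This path enters
neither a box nor an argument of $(\to E)$, so it ends at an axiom in region
$\rho$. If the subject of that axiom is $x$, replace the axiom by $\Sigma$.

(ii) The variable $x$ occurs in no box. Replace each axiom giving $x$ the type
$A_i$, in a region $\rho'$, by $\Sigma_i[\rho'/\pi]$. This substitution changes
neither $\Gamma$ nor $A_i$.

(iii) The path of $x$ ends either at an axiom for another variable, and then $x$
does not occur in $M$, or at a box $x:S\dera C:T$ of region $\pi$. In the second
case (i) gives the box $\Theta\dera C[N/x]:T$.

(iv) Again $x$ occurs in no box. Replace each $(Ax!)$ on $x$ by a copy of
$\Sigma$ in which the axiom on the variable of $\Theta$, if there is one,
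becomes an $(Ax!)$.
\end{proof}

\begin{theorem}[Subject reduction]\label{th:sr}
If $\Gamma;\Delta\der_\rho M:A$ and $M\redbeta M'$, then
$\Gamma;\Delta\der_\rho M':A$. Affine typings are preserved as well.
\end{theorem}
\begin{proof}
By induction on a tidy derivation. Suppose that the last rule is an application
rule and that its subject is the contracted redex $(\lambda x.P)N$. By
Lemma~\ref{lem:tidy}, the left premise ends with the matching introduction.
For $(\lin E)$ use Lemma~\ref{lem:sub}(i), and for $(\to E)$ use (ii). For
$(\Box E)$ use (iii) if $x$ is not opened. If $x$ is opened, this happens just
above the introduction, and the region of the box is $\rho$. Use (iv), and then
$(open)$ on the variable of $\Theta$, if any.

In all other cases apply the induction hypothesis to each premise whose subject
contains the redex. There can be several such premises only in $(\to E)$.
\end{proof}

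\section{Strong normalization}\label{sec:sn}

\begin{theorem}\label{th:sn}
A term is typable in \RIT\ if and only if it is strongly normalizing.
\end{theorem}
The two directions are given by Lemmas~\ref{lem:steps} and~\ref{lem:sntyp}.

\subsection{Typability vs. strong normalization}

We measure derivations by monotone functionals, in the manner of
\cite{Gandy,BrT}. The measure has two parameters: $p\in\{0,1\}$ is the cost of a
symbol outside boxes, and $r\in\mathbb N$ is the extra cost of an occurrence of
an opened variable.

\begin{definition}\label{def:val}\
\begin{enumerate}[(1)]
\item The \emph{shape} of a type is given by $\sh(S)=o$,
$\sh(\forall a.A)=\sh(A)$ and $\sh(\sigma\to A)=\sh(\sigma)\to\sh(A)$, where
$\sh(\sigma)$ is the set of shapes of the members of $\sigma$.
\item Let $D_o=\mathbb N$. For a set $X$ of shapes let
$D_X=\prod_{s\in X}D_s$, and let $D_{X\to s}$ consist of the weakly monotone
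maps from $D_X$ to $D_s$. Order and sum are pointwise, and numbers are
identified with constant functionals. The \emph{norm} $\|v\|\in\mathbb N$ is the
result of applying $v$ to zero arguments $0,\dots,0$. The norm of a tuple is the
sum of the norms of its components.
\item Let $\Pi\dem\Gamma;\Delta\der_\rho M:A$, and let
$\eta(x)\in D_{\sh(\sigma)}$ for each $x:\sigma$ in $\Gamma$. The \emph{value}
$\val{\Pi}^{p,r}_\eta\in D_{\sh(A)}$ is defined according to the last rule.
Here $\Pi_0$ is the left or only premise, and $\Sigma,\Sigma_i$ are the premises
for the argument $N$.
\[
\begin{array}{ll@{\qquad}ll}
(Ax)&p&(\lin I)&\val{\Pi_0}+p\\
(Ax!)&r+p&(\to I)&v\mapsto\val{\Pi_0}_{\eta[x\mapsto v]}+p\\
(Ax\cap)&\eta(x)_{\sh(A)}+p&(\lin E)&\val{\Pi_0}+\val{\Sigma}+p\\
(\Box E)&\val{\Pi_0}+|N|+p&(\to E)&\val{\Pi_0}(v)+\|v\|+p
\end{array}
\]
In $(\to E)$, the component $v_s$ is the sum of the $\val{\Sigma_i}$ with
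$\sh(A_i)=s$. Rule $(open)$ and the quantifier rules leave the value unchanged.
\item With $\eta$ constantly zero, the \emph{capacity} and the \emph{weight} of
$\Pi$ are
\[c(\Pi)=\|\val{\Pi}^{0,0}\|,\qquad w(\Pi)=\|\val{\Pi}^{1,c(\Pi)}\|.\]
\end{enumerate}
\end{definition}

By induction on $\Pi$, the value is monotone in $\eta$ and $r$, and
$\val{\Pi}^{1,r}\ge|M|$. Substitutions preserve shapes, so the transformations
of Property~\ref{prop:basic} and Lemma~\ref{lem:tidy} preserve values.

The capacity measures the material stored in boxes. When a box is opened, the
capacity drops by at least its size. Every occurrence of an opened variable then
becomes cheaper by the same amount, and this pays for all the copies.

\begin{lemma}[Weighted substitution]\label{lem:wsub}
In the four cases of Lemma~\ref{lem:sub} we have, respectively:
\begin{enumerate}[(i)]
\item $\val{\Pi'}\le\val{\Pi}+\val{\Sigma}$;
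\item $\val{\Pi'}_\eta\le\val{\Pi}_{\eta[x\mapsto v]}$, with $v$ as in the
clause for $(\to E)$;
\item $\val{\Pi'}\le\val{\Pi}+|N|$;
\item $\val{\Pi'}^{0,0}\le\val{\Pi}^{0,0}$ and
$\val{\Pi'}^{1,r}\le\val{\Pi}^{1,r+|N|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) and (iii) the path of $x$ avoids the arguments of $(\to E)$. Hence adding
a number to the value at the end of the path adds the same number at the root.
The increase at the end is at most the number $\val{\Sigma}$ in (i). It is at
most $|N|$ in (iii), since $x$ occurs at most once in the box.

In (ii), we have $\val{\Sigma_i}\le v_{\sh(A_i)}$ at each replaced axiom. In
(iv), each inserted derivation has value at most $p|N|+r$. This is $0$ when
$p=r=0$, and for $p=1$ it is less than the value of the replaced axiom with
parameters $1,r+|N|$. Both cases follow by monotonicity.
\end{proof}

\begin{lemma}[Weighted subject reduction]\label{lem:wsr}
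Let $\Pi'$ be obtained from $\Pi$ by Theorem~\ref{th:sr}. There is $k\ge0$ such
that, for all $\eta$ and $r$,
\[\val{\Pi'}^{0,0}+k\le\val{\Pi}^{0,0},\qquad
\val{\Pi'}^{1,r}+1\le\val{\Pi}^{1,r+k}.\]
\end{lemma}
\begin{proof}
We follow the proof of Theorem~\ref{th:sr}. At the redex, the introduction and
the elimination disappear, which saves $2p$. Lemma~\ref{lem:wsub} gives the
claim with $k=0$ in cases (i)--(iii). In case (iv) it gives the claim with
$k=|N|$, because the summand $|N|$ of $(\Box E)$ disappears too.

A reduction inside a box decreases the size of the box, which is affine; take
$k=0$. For a reduction in the argument of $(\to E)$, let $k$ be the largest of
the numbers given by the induction hypothesis for the $\Sigma_i$. The summand
$\|v\|=\sum_i\|\val{\Sigma_i}\|$ then satisfies both inequalities, and the
summand $\val{\Pi_0}(v)$ is handled by monotonicity. In every other case the
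redex lies in one premise. Its two inequalities hold pointwise, so they pass to
the conclusion, by monotonicity in $r$ of the other premises.
\end{proof}

\begin{lemma}\label{lem:steps}
If $\Pi\dem\Gamma;\Delta\der_\rho M:A$ and $M$ reduces to $M'$ in $m$ steps, then
$m+|M'|\le w(\Pi)$.
\end{lemma}
\begin{proof}
For one step, Lemma~\ref{lem:wsr} gives $c(\Pi')+k\le c(\Pi)$, and so
\[w(\Pi')+1\le\|\val{\Pi}^{1,c(\Pi')+k}\|\le w(\Pi).\]
Moreover, the weight of a derivation is at least the size of its subject.
\end{proof}

\subsection{Strong normalization vs. typability}

Rules $(Ax\cap)$, $(\to I)$ and $(\to E)$, on types built from variables and
$\to$, form an ordinary intersection type system \cite{CD}. The next lemma is
therefore classical \cite{Pot}, and we recall its proof.

\begin{lemma}\label{lem:sntyp}
Every strongly normalizing term is typable with these three rules.
\end{lemma}
\begin{proof}
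Derivations survive the enlargement of the sets in $\Gamma$, so contexts can be
merged by pointwise union. We use the inductive description of the strongly
normalizing terms in \cite{RSSX}. If $M_i:A_i$ for each $i$, then
$xM_1\dots M_n$ is typed by adding $A_1\to\dots\to A_n\to a$ to the types of $x$.
If $M$ is typable, so is $\lambda x.M$.

Finally, let $M[N/x]M_1\dots M_n$ and $N$ be typable. Let $\sigma$ consist of one
type of $N$ and of all the types given to the substituted copies of $N$. No
variable bound in $M$ is free in $N$, so $N$ has all these types in the merged
context. Replace the derivations for the copies by axioms on $x:\sigma$. Then
$(\to I)$ and $(\to E)$ give $(\lambda x.M)N$ the type of $M[N/x]$, and hence
$(\lambda x.M)NM_1\dots M_n$ is typable.
\end{proof}

\section{Feasible characterization}\label{sec:bff}

\subsection{From functions to functionals}

A binary word $u=i_1\dots i_n$ is coded by
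$\num u=\lambda s_0s_1x.s_{i_1}(\dots(s_{i_n}x)\dots)$, which has type
\[\W=\forall a.(a\lin a)\to(a\lin a)\to a\lin a.\]
The \emph{finite types} are $\tau::=\W\mid\tau\to\tau$. The functionals of type
$\W$ are the words. Those of type $\tau\to\tau'$ are \emph{all} the maps from
functionals of type $\tau$ to functionals of type $\tau'$.

Let $\lmin(t,b)$ be $t$ if $|t|<|b|$, and $b$ otherwise. The class \BFF\
\cite{CU} consists of the functionals that are definable, by simply typed
$\lambda$-terms, from the polynomial time functions and the recursor
\[\mathcal R(\varphi,\psi,v,\epsilon)=v,\qquad
\mathcal R(\varphi,\psi,v,ci)=
\lmin\bigl(\varphi(ci,\mathcal R(\varphi,\psi,v,c)),\psi(ci)\bigr).\]
Its level one is \FPTIME. For a function $g$ on words, let
$|g|(n)=\max_{|u|\le n}|g(u)|$. A \emph{second-order polynomial} is built from
natural numbers and numerical variables by sum, product and application of
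function variables. We use two published results.

\begin{property}\label{prop:bff}\
\begin{enumerate}[(i)]
\item {\rm\cite[Section~2]{KS}} The class \BFF\ is unchanged if $\mathcal R$ is
replaced by
\[\mathcal I(\varphi,b,v,c)=
\bigl(t\mapsto\lmin(\varphi(t),b)\bigr)^{|c|}(\lmin(v,b)).\]
\item {\rm\cite{KC}} A functional $\Phi(g,u)$ of a function and a word is in
\BFF\ if and only if an oracle Turing machine computes it in time bounded by a
second-order polynomial in $|g|$ and $|u|$.
\end{enumerate}
\end{property}

Most functionals are not denoted by terms, so we let arguments range over
$\lambda$-models \cite[Chapter~5]{Bar}. We write a term for its value in the
model.

\begin{definition}
In a $\lambda$-model, let $d\Vdash_\W u$ if $d\,d_0d_1d_2=\num u\,d_0d_1d_2$ for
all $d_0,d_1,d_2$. Let $d\Vdash_{\tau\to\tau'}F$ if $d'\Vdash_\tau G$ implies
$dd'\Vdash_{\tau'}F(G)$. We then say that $d$ \emph{realizes} $u$, or $F$.
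A closed term \emph{represents} $F$ if it realizes $F$ in every $\lambda$-model.
\end{definition}

If $M$ represents a function $f$ on words, the term model gives the usual
equation $M\num u=_{\beta\eta}\num{f(u)}$. At higher types, a term determines the
represented functional on all arguments, including discontinuous ones.

\begin{property}\label{prop:unique}
A term represents at most one functional of each finite type.
\end{property}
\begin{proof}
It suffices to find a model in which every functional is realized and no element
realizes two words. Let $\kappa$ be a regular cardinal larger than the number of
all functionals. Take the graph model with the words as atoms and with sets of
size $<\kappa$ in place of finite sets. Thus $X$ is the least set containing the
words and the pairs $(\alpha,\xi)$ with $\xi\in X$, $\alpha\subseteq X$ and
$|\alpha|<\kappa$. The elements of the model are the subsets of $X$, and
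\[dd'=\{\xi\mid(\alpha,\xi)\in d\mbox{ for some }\alpha\subseteq d'\}.\]
A monotone map is given by an element whenever each member of its result is
already obtained from subsets of size $<\kappa$ of the arguments.

Let $t_i=\{(\{u\},iu)\mid u\mbox{ a word}\}$. Then $d\Vdash_\W u$ implies
$d\,t_0t_1\{\epsilon\}=\{u\}$, so $d$ realizes only one word. We define a
realizer $e_F$ of $F$ by induction on the type. Let $e_Fd_1\dots d_k$ be the
union of the values $\num{F(\vec G)}$, over all $\vec G$ such that
\[G_i(\vec H)\in d_i\,e_{H_1}\dots e_{H_m}\,t_0t_1\{\epsilon\}\]
for every $i$ and every full list $\vec H$ of arguments for $G_i$. There are
fewer than $\kappa$ conditions, and each is witnessed by one member of some
$d_i$, so $e_F$ exists. If $d_i\Vdash G_i$ for all $i$, then $\vec G$ is the only
tuple satisfying the conditions. Hence $e_F\Vdash F$.
\end{proof}

\begin{theorem}[\BFF\ characterization]\label{th:main}
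Let $\tau$ be a finite type. Every closed term of type $\tau$ in \RIT\ represents
a unique functional of type $\tau$. The functionals obtained in this way are
exactly those of type $\tau$ in \BFF.
\end{theorem}

The theorem follows from Property~\ref{prop:unique}, Lemma~\ref{lem:compl} and
Theorem~\ref{th:sound}. Before proving these last two, we bound the reductions
of programs.

\subsection{Polynomial bounds}

In this subsection only, we add for each function $f$ on words an \emph{oracle}.
This is a constant $\num f$ of size $1$, with an axiom giving it the type
$\W\to\W$. Its reduction rule is $\num f\,N\longrightarrow\num{f(u)}$, where $N$
is $\num u$ or the $\eta$-normal form of $\num u$.

\begin{theorem}\label{th:bound}
Let $M$ be a pure term with $\der M:\tau_1\to\dots\to\tau_k\to\W$, where each
$\tau_i$ is $\W$ or $\W\to\W$. There is a second-order polynomial $P$ such that,
for all $G_i$ of type $\tau_i$, if $M\num{G_1}\dots\num{G_k}$ reduces to $M'$ in
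$m$ steps, under any strategy, then
\[m+|M'|\le P(|G_1|,\dots,|G_k|).\]
If every $\tau_i$ is $\W$, then $P$ is an ordinary polynomial.
\end{theorem}
\begin{proof}
Let $K_n(v_0)(v_1)=n(v_0+v_1+2)+4$. The obvious derivation of $\num u:\W$ has
value at most $K_{|u|}$. Conversely, let $v$ be the value of any derivation of
$N:\W$, with $N$ as in the oracle rule. Then $v(1)(1)\ge|u|$. Indeed, in a tidy
derivation each of the $|u|$ letters is typed by $(Ax\cap)$ and each application
by $(\lin E)$.

Give the axiom for $\num f$ the monotone value $v\mapsto K_{|f|(v(1)(1))}$. The
value of an oracle redex then exceeds that of its contractum by at least $p$.
So Lemma~\ref{lem:wsr} holds for oracle steps, with $k=0$, and
Lemma~\ref{lem:steps} extends to terms with oracles.

Fix a derivation for $M$, and apply it to the arguments to obtain $\Pi$. Bound
the value of each word argument $G_i$ by $K_{|G_i|}$. Definition~\ref{def:val}
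then bounds $\|\val{\Pi}^{p,r}\|$ by a fixed simply typed $\lambda$-term of ground
type, in which tuples are curried. It is built from numerals, sum, product and
the variables $r,|G_1|,\dots,|G_k|$, so its normal form is a second-order
polynomial $P_p(r,|\vec G|)$. Thus $w(\Pi)\le P_1(P_0(0,|\vec G|),|\vec G|)$.
\end{proof}

\subsection{Completeness}

The Scott words $\sco u:\Lt$ are the normal forms generated by
\[\tm{nil}=\lambda z_0z_1z.z:\Lt,\qquad
\tm{cons}_i=\lambda tz_0z_1z.z_it:\Lt\lin\Lt.\]
The term $\tm{list}(N)=N\,\tm{cons}_0\,\tm{cons}_1\,\tm{nil}$ has type $\Lt$ if
$N:\W$, and it equals $\sco u$ if $N\Vdash u$.

To traverse a Scott word we use a variable $b:\{\W\}$ as a counter. Let $T$ be
small, let $Z:T$ and $N:\Lt$, and let $R_0,R_1:\Lt\lin(\Lt\lin T)\lin T$ be terms
that can be typed, in any region, with an empty linear context. Define
\begin{align*}
H&=\lambda kt.\,t\,R_0R_1(\lambda k'.k'\,\tm{nil})\,k
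&&:(\Lt\lin T)\lin\Lt\lin T,\\
\tm{scan}(b,\vec R,Z,N)&=b\,H\,H\,(\lambda t.Z)\,N&&:T,
\end{align*}
where $t$ is not free in $Z$. We have $Hk\sco{iu}=R_i\sco uk$ and
$Hk\,\tm{nil}=k\,\tm{nil}$. We need two instances, with $T=a$ and with
$T=\Box_\pi\Lt\lin\Lt$:
\begin{align*}
\tm{cast}(b,N)&=\lambda s_0s_1x.\,\tm{scan}(b,\vec R,x,N):\W,
&R_i&=\lambda tk.\,s_i(kt),\\
\tm{read}(b,Z,N)&=\tm{scan}(b,\vec R,Z,N)\,\tm{nil}:\Lt,
&R_i&=\lambda tkz.\,kt(\tm{cons}_iz).
\end{align*}
In the second line, $\tm{cons}_iz$ and the final $\tm{nil}$ are boxes of region
$\pi$. Let $b$ realize a word of length $n$, and let $u{\restriction}n$ be the
prefix of $u$ of length $\min(n,|u|)$. By induction on $n$,
\begin{equation}\label{eq:scan}
\tm{cast}(b,\sco u)\Vdash u{\restriction}n,\qquad
\tm{read}(b,Z,\sco u)=Z\,\sco{\mathrm{rev}(u{\restriction}n)},
\end{equation}
where $\mathrm{rev}$ reverses a word.

\begin{lemma}[\BFF\ completeness]\label{lem:compl}
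Every functional of type $\tau$ in \BFF\ is represented by a closed term of
type $\tau$.
\end{lemma}
\begin{proof}
The system contains the simply typed $\lambda$-calculus over $\W$, and $\Vdash$
is a logical relation. By Property~\ref{prop:bff}(i), it suffices to represent
the polynomial time functions and $\mathcal I$.

A polynomial time function is computed in polynomial time by a machine with $m$
states and $h$ binary stacks. Each state pushes a bit, or pops a stack and
branches on $0$, $1$ or emptiness, or halts. The inputs are on the first stacks,
and the output is on the first one. Code the states by the projections $q_j$ of
type $\mathbf Q=\forall a.a\lin\dots\lin a\lin a$. Code the configurations by
$\langle q,t_1,\dots,t_h\rangle=\lambda z.z\,q\,t_1\dots t_h$, of the small type
$\mathbf C=\forall a.(\mathbf Q\lin\Lt\lin\dots\lin\Lt\lin a)\lin a$.

State $j$ gives a closed affine term $I_j:\Lt\lin\dots\lin\Lt\lin\mathbf C$.
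A push uses $\tm{cons}_i$, and a halting state rebuilds its configuration. A pop
of the first stack, with next states $q,q',q''$, is
\[\lambda t.\,t\,(\lambda\vec t.\langle q,\vec t\,\rangle)
(\lambda\vec t.\langle q',\vec t\,\rangle)
(\lambda t_2\dots t_h.\langle q'',\tm{nil},t_2,\dots,t_h\rangle),\]
and the other stacks are handled by permuting the arguments. So
$\tm{step}=\lambda c.c(\lambda q.qI_1\dots I_m)$ has type $\mathbf C\lin\mathbf C$.

The terms $\lambda s_0s_1x.vs_0s_1(ws_0s_1x)$ and
$\lambda s_0s_1x.v(ws_0s_1)(ws_0s_1)x$ add and multiply the lengths of
$v,w:\W$. Hence some $\tm{clock}:\W\to\dots\to\W$ returns a word whose length
bounds both the running time and the length of the output. With
$c_0=\langle q_1,\tm{list}(w_1),\dots,\tm{list}(w_k),\tm{nil},\dots,\tm{nil}\rangle$,
the function is represented by
\[\lambda\vec w.\bigl(\lambda b.\,
\tm{cast}(b,\;b\;\tm{step}\;\tm{step}\;c_0\,(\lambda q\vec t.t_1))\bigr)
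(\tm{clock}\;\vec w).\]

In particular there are typed terms $\tm{lmin}$ and $\tm{rev}$ for $\lmin$ and
$\mathrm{rev}$. In the context $\varphi:\{\W\to\W\}$, $b,v,c:\{\W\}$, let
\[Z=\lambda y.\,\tm{list}\bigl(\varphi\,(\tm{lmin}\,(\tm{rev}\;\tm{cast}(b,y))\,b)\bigr),
\qquad V=\lambda t.\,\tm{read}(b,Z,t).\]
In any region $\pi$, opening $y$ gives $Z:\Box_\pi\Lt\lin\Lt$, and hence
$V:\Lt\lin\Lt$. The region occurs neither in this type nor in the context, so
$V$ can be an argument of $(\to E)$. Therefore
\[\lambda\varphi bvc.\;\tm{lmin}\;\tm{cast}(b,\;c\,V\,V\,\tm{list}(v))\;b\]
has type $(\W\to\W)\to\W\to\W\to\W\to\W$. Let us use the same letters for the
arguments and for what they realize. By \eqref{eq:scan} and the identity
$\lmin(u{\restriction}|b|,b)=\lmin(u,b)$, we have
$V\sco u=\sco{\varphi(\lmin(u,b))}$. So the result realizes $\lmin(u_{|c|},b)$,
where $u_0=v$ and $u_{n+1}=\varphi(\lmin(u_n,b))$. This word is
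$\mathcal I(\varphi,b,v,c)$.
\end{proof}

\subsection{Soundness}

The bounds of Theorem~\ref{th:bound} do not give soundness above level two,
because an arbitrary functional need not have a size like $|g|$. We proceed
instead by induction on normal forms. Each normal form is evaluated by a machine
which calls its smaller subterms through a first-order oracle. The regions ensure
that this machine is feasible for \emph{every} oracle.

\begin{definition}[Skeletons]
\emph{Annotated terms} are given by
\[P,Q::=x\mid\lambda x.P\mid PQ\mid\lambda^{\pi}x.P\mid\lambda^{!\pi}x.P\mid
P[C]^\pi\mid\tm{loop}_j(\vec C;\pi_0.P_0,\pi_1.P_1),\]
where $C$ and the members of $\vec C$ are ordinary terms. Here $[C]^\pi$ is a
\emph{box} of region $\pi$. The $\pi_i.P_i$ are the \emph{bodies} of the loop,
and $\pi_i$ is bound in $P_i$. The \emph{top level} of an annotated term is the
part lying in no body.

A \emph{skeleton} is an annotated term $E$, with no free region other than
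$\rho$, together with a list $\vec y$ of variables called \emph{inputs}. The
inputs and the variables bound by some $\lambda^{!\pi}$ are called \emph{opened}.
We require the following.
\begin{enumerate}[(S1)]
\item In $\lambda x.P$, the variable $x$ occurs at most once, and in no box or
loop of $P$.
\item In $\lambda^\pi x.P$, the variable $x$ occurs at most once, and if it does,
it is in a box of region $\pi$ at the top level of $P$.
\item Opened variables occur in no box, and each $\vec C$ is a list of opened
variables.
\item A binder $\lambda^{!\pi}$ at the top level of a body $\pi'.P$ has
$\pi=\pi'$. At the top level of $E$ it has $\pi=\rho$.
\end{enumerate}
\end{definition}

Fix a standard coding of terms and tuples by words, which we leave implicit. The
\emph{machine of $E$} has an oracle $g$. Its input is a list $\vec C$ of closed
terms in which each bound variable occurs at most once; on other inputs it stops
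at once. Starting from $E[\vec C/\vec y]$, it rewrites the head of the current
term as follows, leaving any further arguments in place:
\[
\begin{array}{lrcl}
\mathrm{(a)}&(\lambda x.P)\,Q&\longrightarrow&P[Q/x]\\
\mathrm{(b)}&(\lambda^{\pi}x.P)\,[C]^\pi&\longrightarrow&P[C/x]\\
\mathrm{(c)}&(\lambda^{!\pi}x.P)\,[C]^\pi&\longrightarrow&P[C/x]\\
\mathrm{(d)}&\tm{loop}_j(\vec C;\pi_0.P_0,\pi_1.P_1)\,Q&\longrightarrow&
P'_1(\dots(P'_n\,Q)\dots)
\end{array}
\]
In (d), $g(j,\vec C)=i_1\dots i_n$, and each $P'_l$ is a copy of $P_{i_l}$ in
which $\pi_{i_l}$ is replaced by a new region. If the whole term is $s_iP$, for
one of two designated variables $s_0,s_1$, the machine prints $i$ and continues
with $P$. When no step applies, it stops. Let $\Phi_E(g,\vec C)$ be the printed
word.

\begin{lemma}\label{lem:machine}
For every skeleton $E$, the functional $\Phi_E$ is total and belongs to \BFF.
\end{lemma}
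\begin{proof}
Let $\ell$ be the number of symbols of $E$, and consider any finite initial part
of a run. No step takes place under a binder. Hence the occurrences of a bound
variable remain as (S1)--(S3) prescribe until its binder is consumed.

Call \emph{instances} the initial term and the copies made by (d). Each instance
has its own region. The copies are the \emph{children} of the instance to whose
top level the loop belonged, and we count an instance among its own descendants.
Steps (a) and (b) duplicate nothing, and (c) duplicates only ordinary terms. So
each loop and each $\lambda^{!\pi}$ at the top level of an instance is consumed
at most once, and no box, loop or annotated binder is ever moved into a body.

\emph{Size of boxes.} Let $\pi$ be the region of an instance $I$. Boxes of region
$\pi$ come only from descendants of $I$, and each descendant contributes at most
$\ell$ symbols at its top level. The content of a box changes only in step (b),
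which moves material between boxes of the same region without duplication. By
(S4) we obtain:
\begin{quote}
$(*)$ When a $\lambda^{!\pi}$ of the top level of $I$ is consumed, the
substituted term has size at most $\ell$ times the number of descendants of $I$
created so far.
\end{quote}

\emph{Number of instances.} The \emph{height} of an instance is the nesting depth
of its loops. An instance is \emph{$m$-bounded} if the terms that have replaced
opened variables in it, at the time of its creation, have size at most $m$. For a
suitable polynomial $q$, a query whose terms have size at most $m$ has an answer
of length at most $\Lambda(m)=|g|(q(m))$. We define second-order polynomials
$N_h(m)$, with $|g|$ left implicit, such that an $m$-bounded instance of height
at most $h$ has at most $N_h(m)$ descendants.

Let $N_0=1$. Given $N_h$, put $Y(m)=1+\ell\,\Lambda(m)N_h(m)$ and
\[m_0=m,\qquad m_{t+1}=m_t+\ell\,Y(m_t),\qquad N_{h+1}(m)=Y(m_\ell).\]
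Since $\ell$ is a constant, this is a second-order polynomial. Let $I$ be
$m$-bounded and of height at most $h+1$. We show by induction on $t$ that the
first $t$ steps (c) on binders of the top level of $I$ substitute terms of size at
most $m_t$. Assume this for $t$, and consider the run before the next such step.

An opened variable that is free in a top-level loop of $I$ was either replaced
before the creation of $I$, or is bound at the top level of $I$. So every such
loop consumed so far made a query with terms of size at most $m_t$. It created at
most $\Lambda(m_t)$ children, all $m_t$-bounded and of height at most $h$. Hence
$I$ has at most $Y(m_t)$ descendants so far. By $(*)$, the next substituted term
has size at most $m_{t+1}$, which completes the induction on $t$. There are at
most $\ell$ such steps, so $I$ never has more than $Y(m_\ell)$ descendants.

\emph{Time.} Let $m$ be the length of the input. There are at most $n=N_\ell(m)$
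instances. By $(*)$, every term substituted for an opened variable has size at
most $m'=m+\ell n$. Measure the current term by counting each occurrence of an
opened variable as $m'$ symbols. Each instance adds at most $\ell m'+1$ to this
measure, and, apart from these additions, each step decreases it. So the number
of steps and the sizes of all terms are at most $n(\ell m'+1)$. An oracle Turing
machine performs each step in time polynomial in this quantity. The bounds do not
depend on the initial part considered, so the run is finite and
Property~\ref{prop:bff}(ii) applies.
\end{proof}

A context $\Gamma$ is \emph{standard} if each of its entries is a
\emph{parameter} $x:\{\tau\}$, with $\tau$ a finite type, or a \emph{letter}
$s:\{a\lin a\}$, or an opened variable $y_i:{!S_i}$. The type variables $a$ of
the letters are the \emph{letter types}. A list $\vec C$ of closed terms
\emph{fits} $\Gamma$ if there is one substitution $\theta$, of small types for
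type variables and of regions for regions, which fixes the letter types and
satisfies $\dera C_i:S_i\theta$ for all $i$.

\begin{lemma}\label{lem:normal}
Let $\Gamma;\emptyset\der_\rho N:\tau$, with $\Gamma$ standard, $N$ normal and
$\tau$ a finite type. There is $F\in\BFF$ such that, in every $\lambda$-model,
\[N[\vec C/\vec y]\Vdash_\tau F(\vec G,\vec C)\]
whenever $\vec C$ fits $\Gamma$ and the values of the parameters realize
$\vec G$. The values of the letters are arbitrary.
\end{lemma}
\begin{proof}
By induction on $|N|$. Quantifier rules preserve shapes, and distinct finite
types have distinct shapes, all different from $o$. So if $N$ is a variable, it
is a parameter of type $\tau$, and $F$ is a projection.

Otherwise let $\tau=\tau_1\to\dots\to\tau_k\to\W$. Extend $\Gamma$ to $\Gamma'$
with new parameters $x_i:\{\tau_i\}$ and new letters $s_0,s_1:\{a\lin a\}$, where
$a$ is new. Let $N'$ be the normal form of $Nx_1\dots x_ks_0s_1e$, for a new
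variable $e$. It is obtained from $N$ by removing initial abstractions, renaming
variables and appending variables. Hence every argument of an application in $N'$
is smaller than $N$. By subject reduction there is a tidy derivation of
$\Gamma';e:a\der_\rho N':a$.

Replace every free region by $\rho$, both in this derivation and in the typings
of $\vec C$. We may thus assume that $\rho$ is the only free region, and that the
substitution $\theta$ by which $\vec C$ fits acts only on type variables free in
$\Gamma$.

\medskip
\emph{The skeleton.} Read the derivation upwards from its conclusion, which has a
small type. Rule $(\to I)$ never gives a small type. If the conclusion of a rule
other than $(\to E)$ is small, so are its premises, and the context stays
standard. So consider a rule $(\to E)$ with a small conclusion. Its subject is
normal, and its head variable does not have a small type, so this variable is a
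parameter $x:\{\tau'_1\to\dots\to\tau'_h\to\W\}$. By Lemma~\ref{lem:tidy}, the
subject has the form
\[x\,N_1\dots N_h\,P_0\,P_1,\qquad N_l:\tau'_l,\qquad P_0,P_1:T\lin T,\]
for some small $T$. Give this occurrence a number $j$. All the arguments are
typed in a standard context $\Gamma_j$, which has the parameters and letters of
$\Gamma'$, and with an empty linear context. Let $\vec y_j$ be the opened
variables of $\Gamma_j$. Choose one premise for each $P_i$, and let $\pi_i$ be
its region. Replace the occurrence by $\tm{loop}_j(\vec y_j;\pi_0.P_0,\pi_1.P_1)$,
and continue in the same way inside $P_0$ and $P_1$.

Mark each box with its region. Mark each abstraction on $z:\Box_\pi S$ as
$\lambda^{!\pi}$ if $z$ is opened, and as $\lambda^\pi$ otherwise. The result $E$
is a skeleton with inputs $\vec y$. Conditions (S1) and (S2) hold because each
linear assumption follows a single path, as in Lemma~\ref{lem:sub}. Condition
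(S3) holds because boxes are affine, and (S4) is the constraint on the region in
$(open)$.

\medskip
\emph{The oracle.} The induction hypothesis gives $F_{j,l}\in\BFF$ for each
argument $N_l$ of loop $j$. Let $\vec G'$ list the functionals for all the
parameters of $\Gamma'$, and let $G'_x$ be the one for the head of loop $j$. Put
\[g(j,\vec C')=G'_x\bigl(F_{j,1}(\vec G',\vec C'),\dots,F_{j,h}(\vec G',\vec C')\bigr),\]
and let $g$ return $\epsilon$ on words that do not code queries. There are
finitely many $j$, so $\vec G'\mapsto g$ is in \BFF. For
$\vec G'=\vec G,H_1,\dots,H_k$, define
\[F(\vec G,\vec C)(H_1)\dots(H_k)=\Phi_E(g,\vec C).\]
By Lemma~\ref{lem:machine}, $F$ is in \BFF.

\medskip
\emph{The run is well typed.} We type annotated terms by the rules for small
types, as the annotations indicate, ignoring the index of $\der$. We add one rule
for each loop. Let $!S'_1,!S'_2,\dots$ be the types of $\vec y_j$ in $\Gamma_j$.
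Then $\tm{loop}_j(\vec C';\pi_0.P_0,\pi_1.P_1)$ has type $T\lin T$ provided that:
\begin{itemize}
\item $P_0$ and $P_1$ have type $T\lin T$ with an empty linear context, and
$\pi_0,\pi_1$ are new, as in $(\to E)$;
\item for some $\theta'$ fixing the letter types, each $C'_i$ is either a
variable declared as ${!S'_i}\theta'$ or a closed term with
$\dera C'_i:S'_i\theta'$.
\end{itemize}
This rule is stable under weakening, under substitutions that fix the letter
types, and under Lemma~\ref{lem:sub}(iv) with $\Theta$ empty. Applying $\theta$
and that lemma, we see that $E[\vec C/\vec y]$ has type $a$ in the context made
of the letters and $e:a$.

Every step preserves this typing. For (a)--(c), the proofs of
Lemma~\ref{lem:tidy} and Theorem~\ref{th:sr} apply. Indeed, tidying substitutes
only for variables generalized by $(\forall I)$, which are not letter types, and
the consumed box is closed, since the context has no entry $z:\Box_\pi S$.
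For (d), each copy has type $T\lin T$ by renaming its region. For a printing step
the claim is clear. Moreover, no opened variable is free, so in step (d) the list
$\vec C'$ is closed and fits $\Gamma_j$.

Now consider the head of a term with this typing. Since $a$ is a type variable,
an abstraction or a loop must have an argument. By Lemma~\ref{lem:tidy} the
argument is of the kind required by (a)--(d), so a step applies. A letter in head
position must be $s_0$ or $s_1$, with exactly one argument, so the machine
prints. The only remaining term is $e$. Hence the machine stops at $e$.

\medskip
\emph{The run is correct.} Turn annotated terms into ordinary ones by erasing the
marks and reading $\tm{loop}_j(\vec C';\pi_0.P_0,\pi_1.P_1)$ as
$(xN_1\dots N_h)[\vec C'/\vec y_j]\,P_0P_1$. The initial term becomes
$N'[\vec C/\vec y]$, and steps (a)--(c) become $\beta$-steps. In step (d) the list
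$\vec C'$ fits $\Gamma_j$, so the induction hypothesis gives
\[(xN_1\dots N_h)[\vec C'/\vec y_j]\Vdash_\W g(j,\vec C').\]
Thus (d) also preserves the value in the model. With $u=\Phi_E(g,\vec C)$, we get
\[N[\vec C/\vec y]\,x_1\dots x_k\,s_0s_1e=\num u\,s_0s_1e\]
for all values of $s_0,s_1,e$, whenever the $x_i$ realize the $H_i$. This is the
claim.
\end{proof}

\begin{theorem}[\BFF\ soundness]\label{th:sound}
If $\der M:\tau$, with $\tau$ a finite type, then $M$ represents a functional of
type $\tau$ in \BFF.
\end{theorem}
\begin{proof}
By Theorems~\ref{th:sr} and~\ref{th:sn}, $M$ has a normal form of type $\tau$.
Apply Lemma~\ref{lem:normal} to it, with the empty context.
\end{proof}

\section{Regions vs Stratification}\label{sec:comp}

In \STR\ a quantifier can be instantiated by a type containing intersections.
The cost is controlled by the nesting of these intersections, and this is why
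associativity is dropped in \cite{DR}. In \RIT\ intersections have no nesting to
record. Their control comes from rule $(\forall E)$: a small type contains no
intersection, so instantiation never changes a shape.

As a consequence, programs can be combined by any term typable with ordinary
intersection types. The $k$-fold iterator $\lambda fx.f^kx$, used in \cite{DR} to
separate \STR\ from \STA, is typed there with a different type for each copy of
$f$. Here it has the type $\tau=(\W\to\W)\to\W\to\W$. The term
$(\lambda x.xx)(\lambda fy.f(fy))$ has type $\tau$ too, by means of
$x:\{\tau\to\tau,\tau\}$. The term for $\mathcal I$ goes further: it iterates an
unknown function, under a size bound, a number of times given by the input.

The two systems type the same terms, but \RIT\ does not contain the judgments of
\STR, and we do not claim that each program of \STR\ has a finite type here.
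Also, \RIT\ uses the recursive type $\Lt$, which \STR\ does not need.

\section{Conclusion}\label{sec:concl}

One type assignment for the pure $\lambda$-calculus can characterize both strong
normalization and the basic feasible functionals of every finite type. The second
characterization concerns the functionals computed, not all the algorithms for
them. This limitation is expected, since the polynomial time algorithms do not
form a recursively enumerable set \cite{Haj}.

\medskip
Several ingredients come from earlier work. Without boxes and proper
intersections, \RIT\ is essentially a fragment of the system of Brunel and Terui
\cite{BrT}, itself derived from Leivant and Marion \cite{LM}. Brunel and Terui
characterize \FPTIME\ by maps from Church words to Scott words, and they bound
weak call-by-value evaluation. The collapse of small types to one shape and the
norm in Definition~\ref{def:val} follow their majorizers. The term $\tm{cast}$
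follows Nguyen \cite{Ng}, who characterizes \FPTIME\ with the same Church type for
input and output in an elementary affine calculus. Boxes with at most one free
variable come from Light Linear Logic \cite{Gir}, and $\tm{read}$ is a bounded
storage operator in the style of Krivine \cite{Kri}. The freshness condition on
regions resembles the encapsulation of state in \cite{LPJ}. The induction on
openings in Lemma~\ref{lem:machine} is close to the bounded revisions of Kapron
and Steinberg \cite{KS}.

\medskip
The closest characterizations of \BFF\ are due to Leivant. One uses a polymorphic
$\lambda$-calculus with positive type arguments and with constructors and
destructors for words \cite{L02}. Another uses ramified recurrence with
intersections of ramified types \cite{L03}. At level two there are also the affine
tiered language of Danner and Royer \cite{DaR} and the tiered language of Hainry,
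Kapron, Marion and P\'echoux \cite{HKMP}. Hainry and P\'echoux \cite{HP} treat all
orders by means of polynomial interpretations. All these languages have primitive
data. We know of no earlier type assignment for the pure $\lambda$-calculus that
captures \BFF, even at level two, nor of one that captures it together with strong
normalization.

\end{document}
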